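\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amssymb}

\newcommand{\s}{\mathfrak{s}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ssp}{\mathfrak{sp}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oct}{\mathbb{O}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\UX}{\mathrm{UX}}
\newcommand{\Lie}{\mathrm{Lie}\,}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Simple Sabinin algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the simple finite-dimensional complex Sabinin algebras whose multiplication Lie algebra is finite-dimensional. Those which are not Lie algebras correspond bijectively to the finite-dimensional simple algebras which are not associative. For every other simple Sabinin algebra the multiplication Lie algebra is one of the Cartan algebras $W_n$, $CS_n$, $S_n$, $H_n$, and each of these occurs. As applications, we find (1) the simple Sabinin algebras that satisfy the Ado theorem, (2) the connected loops with a simple Sabinin algebra and a Lie multiplication group, (3) the simple Lie groups that are, locally, multiplication groups of connected loops. There are five such groups.
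\end{abstract}

\maketitle

\section{Introduction}

Sabinin algebras are the tangent algebras of loops: in characteristic zero they form a category equivalent to that of formal loops \cite{MS, MP3}. Mostovoy, P\'erez-Izquierdo and Shestakov \cite{MPS} showed that the nilpotent ones behave much like nilpotent Lie algebras. They have nilpotent Lie envelopes, embed into finite-dimensional algebras and integrate to global loops. Here we study the same questions at the other end of the structure theory, where one would like a counterpart of the Killing--Cartan classification.

Simple objects have been classified within particular varieties. The best known case is that of Malcev algebras, where the only complex simple algebra that is not Lie consists of the octonions of trace zero \cite{Sagle, Kuz1}. Outside this variety new phenomena appear; for example, the Ado theorem fails for simple Lie triple systems \cite{MP2, PI}. We shall not impose any identities. Instead, we sort Sabinin algebras according to the Lie algebra generated by the left and right multiplications, which was considered in \cite{MPS}. Let us say that a Sabinin algebra is of \emph{finite type} if this Lie algebra is finite-dimensional. Lie and Malcev algebras are of finite type. So are all Sabinin algebras that satisfy the Ado theorem, and the tangent algebras of all loops with a Lie multiplication group.

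Our main result, Theorem~\ref{main}, says that a simple complex Sabinin algebra of finite type is either a Lie algebra or the Sabinin algebra of a simple algebra $A$, taken modulo the scalars if $A$ has a unit. Every finite-dimensional simple algebra which is not associative appears exactly once. This is as explicit as a classification can be, since a generic algebra is simple. The Sabinin algebras of infinite type depend on arbitrary power series, and for them we determine the possible multiplication Lie algebras (Theorem~\ref{infinite}). There are four series, and one of them comes from hyperk\"ahler geometry.

The starting point is that a distribution invariant under all the translations of a loop is automatically integrable. For a simple Sabinin algebra this makes the linear isotropy representation irreducible, so that the classification of irreducible transitive Lie algebras can be applied. It remains to find out which geometries on that list admit a loop structure. A metric forces the Moufang identities, and among the Hermitian symmetric spaces only the projective space survives.

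The global form of the problem asks which Lie groups are multiplication groups of connected loops. It belongs to the programme of Nagy and Strambach \cite{NS}, who settled the one-dimensional case; loops of dimensions two and three have been studied by Figula \cite{F1, F2, F3}. In Section~\ref{global} we answer this question for simple Lie groups, with no restriction on the dimension. The paper ends with the Ado theorem for simple Sabinin algebras.

\subsection*{Notation and conventions}

All Sabinin algebras are finite-dimensional and, except in Section~\ref{global}, complex. A Sabinin algebra is \emph{simple} if its dimension is at least two and it has no non-zero proper ideals. (For dimension one see Corollary~\ref{dimone}.) We do not need the axioms of Sabinin algebras, only the following facts from \cite{MP3}.
\begin{itemize}
\item Taking the tangent algebra is an equivalence between formal loops and Sabinin algebras. Formal groups correspond to Lie algebras, and formal Moufang loops to Malcev algebras (see also \cite{Kuz2}).
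\item The universal enveloping algebra $U(\s)$ is the algebra of distributions on the formal loop of $\s$.
\item The Shestakov--Umirbaev operations \cite{SU} turn any algebra $A$ into a Sabinin algebra $\UX(A)$, whose formal loop is $x+y+xy$.
\end{itemize}

We write $x\circ y$ for the product in a loop, $e$ for its unit, $\backslash$ and $/$ for the divisions, and $L_x$, $R_x$ for the translations. The operators of multiplication by $a$ in an algebra are denoted by $\ell_a$ and $r_a$. Geometric terms applied to a formal loop have their formal meaning: tensor fields have power series coefficients, and points have coordinates in the maximal ideal of a local Artinian algebra.

\section{The multiplication Lie algebra}

\subsection{Ideals and invariant distributions}

Let $X$ be the formal loop of an $n$-dimensional Sabinin algebra $\s$. Let $\F\cong\C[[x_1,\ldots,x_n]]$ be its ring of functions and $W_n$ the Lie algebra of vector fields on $X$. As $L_e$ and $R_e$ are the identity, $\log L_x$ and $\log R_x$ are power series in $x$ with coefficients in $W_n$. The \emph{multiplication Lie algebra} $\g=\g(\s)$ is the closed subalgebra of $W_n$ generated by these coefficients. Under the duality between $\F$ and $U(\s)$ it is the closure of the algebra $\mathrm{PMlt}(\s)$ of \cite{MPS}. A tensor field or a distribution is invariant under $\g$ if and only if it is invariant under all the translations.

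The linear terms of the two logarithms are the vector fields
$$\lambda_v(y)=dR_y(v),\qquad \rho_v(x)=dL_x(v),\qquad v\in\s=T_eX.$$
They take the value $v$ at $e$, so $\g$ is transitive. Denote by $\h\subset \g$ the subalgebra of the fields that vanish at $e$. Let $\g_k$ be the space of homogeneous fields of degree $k+1$ that occur as lowest order terms of elements of $\g$. Then $\g_0\subseteq\gl(\s)$ is the linear isotropy algebra.

For any translation $T$ the map $L_{T(x)}^{-1}TL_x$ fixes $e$, and its differential there lies in the formal group of $\g_0$. Therefore a $\g_0$-invariant subspace or tensor at $e$, transported by the $L_x$, gives a $\g$-invariant distribution or tensor field.

\begin{proposition}\label{ideals}
The ideals of $\s$ are precisely its $\g_0$-invariant subspaces.
\end{proposition}

\begin{proof}
An ideal $I$ gives a homomorphism $\pi$ of $X$ onto the formal loop of $\s/I$. The distribution $\ker d\pi$ is invariant under the translations, so its value $I$ at $e$ is invariant under $\g_0$.

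Conversely, let $I$ be $\g_0$-invariant and let $D$ be the corresponding invariant distribution. Given two sections $\xi,\eta$ of $D$, define vector fields on $X\times X$ by
$$\tilde\xi(x,y)=\bigl(dR_y^{-1}\,\xi(x\circ y),\,0\bigr),\qquad \tilde\eta(x,y)=\bigl(0,\,dL_x^{-1}\,\eta(x\circ y)\bigr).$$
The product map sends them to $\xi$ and $\eta$, and hence sends $[\tilde\xi,\tilde\eta]$ to $[\xi,\eta]$. Up to sign, the first component of $[\tilde\xi,\tilde\eta]$ is a derivative in $y$ of a function with values in $D_x$. It therefore lies in $D_x$. Likewise, the second component lies in $D_y$. The differential of the product maps $D_x\oplus D_y$ to $D_{x\circ y}$, so $[\xi,\eta]$ is a section of $D$.

By the Frobenius theorem $D=\ker d\pi$ for some submersion $\pi\colon X\to X'$. The differential of $\pi(x\circ y)$ vanishes on $D\oplus D$, so the product descends to $X'$. Thus $\pi$ is a homomorphism of formal loops and $I$ is an ideal.
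\end{proof}

This argument is also valid over $\R$.

\subsection{Irreducible transitive Lie algebras}

Let $S_n\subset W_n$ consist of the fields with zero divergence, and $CS_n$ of those with constant divergence. For even $n$ let $H_n$ consist of the fields that preserve the standard symplectic form, and $CH_n$ of those that multiply it by a constant. In particular, $H_2=S_2$ and $CH_2=CS_2$.

The following theorem goes back to E.~Cartan. See \cite{KN} for the finite-dimensional part and \cite{SS, GQS} for the rest.

\begin{theorem}\label{cartan}
Let $\g\subseteq W_n$ be a closed transitive subalgebra such that $\g_0$ is irreducible. After a formal change of coordinates, one of the following holds:
\begin{enumerate}
\item $\g_k=0$ for all $k\geq 1$, so that $\h\cong\g_0$;
\item $\g_1\neq 0$, $\g_2=0$, and $\g$ is the Lie algebra of a complex simple group $G$ acting near a point of an irreducible compact Hermitian symmetric space $G/P$;
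\item $\g$ is one of $W_n$, $CS_n$, $S_n$, $CH_n$, $H_n$.
\end{enumerate}
\end{theorem}

We shall also use a standard property of the larger algebras on this list.

\begin{lemma}\label{submodules}
Let $n\geq 2$ and let $\g\subseteq W_n$ be closed and transitive. Assume that $\g_1\neq0$ and that $\g_0$ contains $\ssl_n$ or $\ssp_n$. Then the only closed $\g$-submodules of $\F$ are $0$, $\C$ and $\F$.
\end{lemma}

\begin{proof}
A one-dimensional submodule is annihilated by the transitive algebra $[\g,\g]$, so it equals $\C$. Let $M$ be a closed submodule of greater dimension. The lowest order terms of its elements span a graded space of polynomials which is stable under each $\g_k$ and contains a non-constant element. Differentiating, we find a non-zero linear form in it. For $k\geq1$ the space of forms of degree $k$ is irreducible under $\g_0$ and is not annihilated by $\g_1$. By induction we obtain all the forms of all degrees, and $M=\F$.
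\end{proof}

\section{Loops with an invariant metric}

By a metric we mean a field of non-degenerate symmetric bilinear forms. The use of Killing fields of constant length in the next proof comes from the theory of absolute parallelisms \cite{CS, Wolf}.

\begin{proposition}\label{metric}
A formal loop whose left and right translations preserve a metric is Moufang.
\end{proposition}

\begin{proof}
The field $\lambda_v$ is a Killing field since the $L_x$ are isometries. It has constant length since the $R_y$ are isometries. Hence, for any vector field $\xi$,
$$\langle\nabla_{\lambda_v}\lambda_v,\xi\rangle=-\langle\nabla_\xi\lambda_v,\lambda_v\rangle=0,$$
and the integral curves of $\lambda_v$ are geodesics. Let $c(t)$ be the geodesic with $c(0)=e$ and $c'(0)=v$. Then $c(t)\circ y$ is a geodesic with initial velocity $\lambda_v(y)$, so it is an integral curve of $\lambda_v$. In other words, $L_{c(t)}$ is the flow of $\lambda_v$. Every point is of the form $c(1)$, and $L_{c(1)}^{-1}=L_{c(-1)}$. We conclude that the inverse of a left translation is a left translation.

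Now fix a point $u$ and consider the product $x\circ(u\backslash y)$. It defines a loop with unit $u$, whose translations $L_xL_u^{-1}$ and $R_{u\backslash y}$ are isometries. By the previous paragraph, for each $x$ there is $x'$ such that $L_uL_x^{-1}=L_{x'}L_u^{-1}$. Thus $L_uL_x^{-1}L_u$ is a left translation for all $u$ and $x$, and so is $L_uL_xL_u$. This is the left Bol identity. The right Bol identity holds by symmetry, and a loop satisfying both is Moufang.
\end{proof}

\section{Loops on Hermitian symmetric spaces}

Let $Y=G/P$ be an irreducible compact Hermitian symmetric space, with $G$ a complex simple group of adjoint type. The Picard group of $Y$ is generated by a very ample line bundle $\OO(1)$, whose sections embed $Y$ into a projective space $\PP(E)$. The rank of $Y$ is one exactly when $Y=\PP(E)$.

\subsection{Linearization of the product}

\begin{lemma}\label{bilinear}
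Let $f\colon Y\times Y\dashrightarrow Y$ be a rational map. Assume that $f(x,\cdot)$ and $f(\cdot,y)$ are automorphisms for Zariski dense sets of $x$ and $y$. Then $f$ is induced by a bilinear map $E\times E\to E$ which does not vanish at the points where $f$ is regular. This map is unique up to a scalar.
\end{lemma}

\begin{proof}
The map $f$ is given by sections of some $\OO(p,q)$ without a common divisor, and these are unique up to a common scalar. Their base locus is the indeterminacy locus of $f$. It meets a general fibre $\{x\}\times Y$ in codimension at least two, so $f(x,\cdot)^*\OO(1)=\OO(q)$ for general $x$. Hence $q=1$ and, similarly, $p=1$. The sections of $\OO(1,1)$ are the bilinear forms on $E$.
\end{proof}

\begin{proposition}\label{algebra}
Suppose that the formal neighbourhood of a point $e\in Y$ is a loop with unit $e$ and with $\g\subseteq\Lie G$. Then its product is induced by a structure of a unital algebra on $E$, whose unit represents $e$.
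\end{proposition}

\begin{proof}
The translations are formal maps from the loop to $G$. In the standard coordinates on the big cell of $Y$ the vector fields from $\Lie G$ are polynomial. Consequently, all the derivatives of $x\circ y=L_x(y)$ with respect to $x$ at $x=e$ are polynomials in $y$. In particular, the 2-jet of $R_y$ at $e$ is polynomial in $y$.

An element of $G$ with trivial 1-jet at $e$ lies in the unipotent radical of $P$, and the elements of this radical are distinguished by their 2-jets. So taking the 2-jet at $e$ identifies $G$ with a locally closed subvariety of the space of jets. It follows that $y\mapsto R_y$ is the germ of a rational map to $G$, regular at $e$. The same holds for $x\mapsto L_x$. Thus the product is rational and regular at $(e,e)$. By Lemma~\ref{bilinear} it is induced by a bilinear map $\mu$.

Let $1\in E$ represent $e$. All the points of $Y$ near $e$ are eigenvectors of $\mu(1,\cdot)$ with the same eigenvalue, and they span $E$. So $\mu(1,\cdot)$ is a scalar, and so is $\mu(\cdot,1)$. The two scalars are equal and non-zero, as $\mu(1,1)\neq0$. Rescaling $\mu$, we make $1$ its unit.
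\end{proof}

\begin{corollary}\label{dimone}
A one-dimensional Sabinin algebra of finite type is an abelian Lie algebra.
\end{corollary}

\begin{proof}
By Lie's classification, a finite-dimensional transitive subalgebra of $W_1$ consists of projective vector fields in a suitable coordinate. Proposition~\ref{algebra} applies with $Y=\PP^1$, and a two-dimensional unital algebra is associative.
\end{proof}

\subsection{Spaces of higher rank}

The highest weight vectors of the isotropy representations form a $G$-invariant field of cones in the tangent spaces of $Y$. We need the following theorem of Ochiai \cite{Ochiai}; see also \cite{HM}. \emph{If $Y$ has rank at least two, then any biholomorphism between connected open subsets of $Y$ that preserves these cones extends to an automorphism of $Y$.}

\begin{proposition}\label{higherrank}
In the situation of Proposition~\ref{algebra}, if $Y$ has rank at least two, then $\g\neq\Lie G$.
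\end{proposition}

\begin{proof}
We know that the product and both divisions are rational. For $z$ near $e$, the differential of the map $x\mapsto y=x\backslash z$ equals $-dL_x^{-1}dR_y$. It preserves the cones, so this map is an automorphism of $Y$. So is its inverse $y\mapsto z/y$. Therefore Lemma~\ref{bilinear} applies to both divisions.

Let the bilinear maps $\mu(x,y)$, $\nu(x,z)$ and $\nu'(z,y)$ induce $x\circ y$, $x\backslash z$ and $z/y$. For $x,y,z$ in the affine cone over $Y$ the loop axioms give
$$\nu(x,\mu(x,y))=h\,y,\qquad \nu'(\mu(x,y),y)=k\,x,\qquad \nu'(z,\nu(x,z))=c\,x.$$
The scalar factors $h,k,c$ are regular and not identically zero. Comparing degrees, we see that $h$ is a section of $\OO(2,0)$, so it depends only on $x$. In the same way $k=k(y)$ and $c=c(z)$ are sections of $\OO(2)$. Substituting $z=\mu(x,y)$ into the third equality and using the first two, we get
$$c(\mu(x,y))=h(x)k(y).$$
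Setting $x=1$ or $y=1$ shows that $h$ and $k$ are non-zero multiples of $c$ and that $c(1)\neq0$. Hence all the translations by points near $e$ preserve the hypersurface $\{c=0\}\subset Y$. Since $G$ is transitive on $Y$, the stabilizer of this hypersurface is a proper algebraic subgroup. Its Lie algebra contains $\g$.
\end{proof}

\section{Simple Sabinin algebras of finite type}

If an algebra $A$ has a unit, the formal loop of $\UX(A)$ is the neighbourhood of $1$ in $A$. It projects onto a formal loop in $\PP(A)$, so $\C1$ is an ideal of $\UX(A)$. For a finite-dimensional simple algebra $A$ put
$$\s(A)=\begin{cases}\UX(A)&\text{if $A$ has no unit},\\ \UX(A)/\C1&\text{if $A$ has a unit}.\end{cases}$$
The translations in the formal loop of $\s(A)$ are affine in the first case and projective in the second. Thus $\s(A)$ is of finite type.

\begin{theorem}\label{main}
The map $A\mapsto\s(A)$ is a bijection between the isomorphism classes of
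\begin{itemize}
\item finite-dimensional simple algebras that are not associative, and
\item simple Sabinin algebras of finite type that are not Lie algebras.
\end{itemize}
\end{theorem}

The proof is given in Section~\ref{proofmain}. First we compute the multiplication Lie algebra of $\s(A)$. The simple alternative algebras are the matrix algebras and the octonions $\Oct$. The former give the Lie algebras $\ssl_k$. The latter gives the simple seven-dimensional Malcev algebra, for which $\g=\so_8$. Note also that $\g=\s\oplus\s$ when $\s$ is a simple Lie algebra.

\subsection{Algebras without a unit}

\begin{lemma}\label{nounit}
If $A$ is simple and has no unit, then $\s(A)$ is simple. The constant vector fields on $A$ form the only non-zero abelian ideal of its multiplication Lie algebra.
\end{lemma}

\begin{proof}
Here $\dim A\geq2$, and $\g$ consists of affine vector fields. Among them are $\lambda_a(y)=a+ay$ and $\rho_a(y)=a+ya$, so the linear parts of the elements of $\g$ act irreducibly on $A$. Hence $\g$ contains either all the constant fields or no non-zero ones.

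In the second case $\g$ is isomorphic to an irreducible subalgebra of $\gl(A)$. Such a subalgebra is semisimple or contains the scalars, so $H^1(\g,A)=0$. This means that all the fields in $\g$ vanish at some point $-u$. Then $au=ua=a$ for all $a$, contrary to the assumption.

So $\g$ contains the constant fields. Then $\g_0$ is irreducible, and $\s(A)$ is simple by Proposition~\ref{ideals}. The constant fields form a minimal ideal which equals its own centralizer, and this implies the last statement.
\end{proof}

\subsection{Algebras with a unit}

\begin{lemma}\label{unit}
If $A$ is simple, unital and not alternative, then the multiplication Lie algebra of $\s(A)$ is the algebra $\ssl(A)$ of all projective vector fields. In particular, $\s(A)$ is simple.
\end{lemma}

\begin{proof}
Note that $\dim A\geq3$. Expanding $\log(1+\ell_a)$ and $\log(1+r_a)$, we see that $\g=\hat\g/\C$, where $\hat\g\subseteq\gl(A)$ is the Lie algebra generated by all the powers of all the $\ell_a$ and $r_a$. It is irreducible, so $\hat\g=\C\oplus\kk$ with $\kk$ semisimple. Let $\mathcal L,\mathcal R\subseteq\kk$ be the spaces of left and of right multiplications of trace zero. Both have dimension $\dim A-1$ and lie in the closed conjugation-invariant cone
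$$C=\{u\in\kk\mid u^2\in\hat\g\},$$
where the square is taken in $\gl(A)$.

Suppose that $\kk=\kk'\oplus\kk''$ is a sum of non-zero ideals, and write $A=A'\otimes A''$ accordingly. The component of $(u'\otimes1+1\otimes u'')^2$ in $\ssl(A')\otimes\ssl(A'')$ is $2u'\otimes u''$. Therefore $C\subseteq\kk'\cup\kk''$, and each of $\mathcal L$, $\mathcal R$ lies in one of the summands. They cannot lie in the same summand since $A$ is simple. So they commute and $A$ is associative, a contradiction. Hence $\kk$ is simple.

Suppose next that the invariant cubic form $\operatorname{tr}u^3$ vanishes on $\kk$. Then for $u\in C$ the operator $u^2$ is orthogonal to $\kk$ with respect to the trace form, so it is a scalar. It follows that each $\ell_a^2$ is a left multiplication. Evaluating at $1$, we get $\ell_a^2=\ell_{a^2}$. Similarly $r_a^2=r_{a^2}$, and $A$ is alternative, again a contradiction. The only simple Lie algebras with a non-zero cubic invariant are the $\ssl_k$ with $k\geq3$. So $\kk\cong\ssl_k$, and the $\kk$-module $A$ is not self-dual. Let $\varpi$ be its highest weight.

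Let $u\in C$ be a $k\times k$ matrix of rank $j$ whose matrix square is zero. After conjugation, it belongs to an $\ssl_2$-triple with the semisimple element
$$h_j=\operatorname{diag}(1,\ldots,1,0,\ldots,0,-1,\ldots,-1),$$
where $1$ and $-1$ appear $j$ times each. The eigenvalues of $\operatorname{ad}h_j$ on $\hat\g$ are at most $2$, while the square of $u$ in $\gl(A)$ has weight $4$. So this square is zero, and $\varpi(h_j)\leq1$.

Any non-zero closed invariant cone contains the nilpotent matrices of rank one. Taking $j=1$, we find that $\varpi$ is fundamental, that is, $A\cong\Lambda^p\C^k$. If $p=1$ or $p=k-1$, then $\hat\g=\gl(A)$, as required. Assume that $2\leq p\leq k-2$. Then $k\geq5$, since $A$ is not self-dual. Also $\varpi(h_2)=2$, so $C$ contains no matrix of rank two with square zero.

For $u\in C$ and $v,w\in\C^k$ the vectors $v,w,uv,uw$ must then be linearly dependent. Otherwise, the block of $u$ that maps $\langle v,w\rangle$ to a complementary subspace would have rank two, and this block is a limit of multiples of conjugates of $u$. So for $u\neq0$ any two of the planes $\langle v,uv\rangle$ meet non-trivially. These planes span $\C^k$, so they are not contained in a three-dimensional space, and therefore have a common line. Hence $u$ is the sum of a scalar and a matrix of rank one.

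The matrices of trace zero of this form lie in an irreducible invariant subvariety of $\ssl_k$ of dimension $2k-1$. It is not a linear subspace, since $\ssl_k$ is simple. On the other hand, it contains the linear space $\mathcal L$, and
$$\dim\mathcal L\geq\binom k2-1\geq2k-1.$$
This contradiction completes the proof.
\end{proof}

\begin{lemma}\label{unique}
Let $A$ and $A'$ be simple and not alternative. Any isomorphism $\s(A)\to\s(A')$ is induced by a unique isomorphism $A\to A'$.
\end{lemma}

\begin{proof}
The corresponding isomorphism $\phi$ of formal loops identifies the multiplication Lie algebras. By Lemmas~\ref{nounit} and \ref{unit}, either both algebras have a unit or neither has.

If neither has, $\phi$ sends constant fields to constant fields, so it is linear. Since it preserves $x+y+xy$, it is an isomorphism of algebras.

If both have, identify $A$ with $A'$ as vector spaces so that the units agree. Then $\phi$ induces an automorphism of $\ssl(A)$ that preserves the stabilizer of $\C1$. As $\dim A\geq3$, this automorphism is the conjugation by a linear map $\psi$ with $\psi(1)=1$. A formal transformation that fixes $e$ and commutes with a transitive Lie algebra is trivial, so $\psi$ induces $\phi$. By the uniqueness in Lemma~\ref{bilinear}, $\psi$ preserves the product. It is determined by $\phi$ and the condition $\psi(1)=1$.
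\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{proofmain}

If $A$ is simple and not associative, we have seen that $\s(A)$ is simple. Its multiplication Lie algebra shows that it is not a Lie algebra, and distinguishes $\Oct$ from all other $A$. Together with Lemma~\ref{unique}, this proves that the map is well defined and injective.

Let now $\s$ be any simple Sabinin algebra of finite type. By Proposition~\ref{ideals} the algebra $\g_0$ is irreducible, so we are in case (1) or (2) of Theorem~\ref{cartan}.

Assume first that $\g$ has a non-zero abelian ideal. An ideal contained in $\h$ is zero, so by irreducibility our ideal is transitive. In suitable coordinates it consists of the constant fields, and then $\g$ consists of affine fields. The product $x\circ y$ is affine in each variable and has unit $0$. Hence it equals $x+y+xy$ for an algebra structure $A$, and $\s=\UX(A)$. Every ideal of $A$ is an ideal of $\s$, and a unit of $A$ would also span an ideal of $\s$. So $A$ is simple and has no unit, and $\s=\s(A)$.

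Assume next that $\g$ is semisimple and we are in case (1). The algebra $\h\cong\g_0$ is reductive, and its centre acts on $\g/\h$ by scalars. If $z\neq0$ were central in $\h$, then $\operatorname{ad}z$ would have exactly one non-zero eigenvalue on $\g$, and the corresponding eigenspace would be an abelian ideal. So $\h$ is semisimple. The Killing form of $\g$ is then non-degenerate on $\h$, and hence on $\h^\perp\cong\g/\h$. This gives an invariant metric. By Proposition~\ref{metric}, $\s$ is a simple Malcev algebra. According to \cite{Sagle, Kuz1}, it is either a Lie algebra or $\s(\Oct)$.

Finally, in case (2) Proposition~\ref{higherrank} shows that $G/P=\PP(E)$ and $\g=\ssl(E)$. By Proposition~\ref{algebra}, $E$ is a unital algebra and $\s=\UX(E)/\C1$. An ideal of $E$ is invariant under $\g$, so $E$ is simple and $\s=\s(E)$.

In all three cases, if $\s$ is not a Lie algebra, the algebra that we have found is not associative. \qed

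\section{Simple Sabinin algebras of infinite type}

\begin{theorem}\label{infinite}
Let $\s$ be a simple Sabinin algebra of dimension $n$ which is not of finite type. In suitable coordinates its multiplication Lie algebra is $W_n$, $CS_n$, $S_n$ or $H_n$. The first three occur for every $n\geq2$, and the last for every even $n\geq 2$.
\end{theorem}

The proof occupies the three subsections below.

\subsection{Conformally symplectic loops}

In view of Proposition~\ref{ideals} and Theorem~\ref{cartan}, for the first statement we only have to exclude $CH_n$ with $n\geq4$. Suppose that $\omega$ is a symplectic form with
$$L_x^*\omega=p(x)\,\omega,\qquad R_y^*\omega=q(y)\,\omega.$$
For fixed $z$, the pull-back of $\omega$ under $x\mapsto y=x\backslash z$ is $q(y)p(x)^{-1}\omega$. This form is closed and $n\geq4$, so the factor is independent of $x$. Thus $q(y)p(x)^{-1}=f(x\circ y)$ for some function $f$.

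Setting $x=e$ or $y=e$ gives $f=q=p^{-1}$. So $f$ is a homomorphism to the multiplicative group. It is trivial because $\s$ is simple. Hence $p=q=1$ and $\g\subseteq H_n$.

\subsection{Loops with prescribed Jacobians}

Let $n\geq2$ and let $J(x,y)$ be one of $1$, $1+x_1^4$, $1+x_1^4y_1$. We claim that there is a formal loop
$$F(x,y)=x+y+\sum_{i\in\mathbb Z/n}x_i^3y_i\,e_{i+1}+\text{terms of degree at least }5$$
with $\det\partial_xF=1$ and $\det\partial_yF=J$. Here $e_1,\ldots,e_n$ is the standard basis of $\C^n$.

The displayed terms satisfy both equations in degrees less than $4$. Suppose that the equations hold in degrees less than $d$. The error in the first vanishes at $y=0$, and the error in the second at $x=0$. Adding to $F$ a term $K$ of bidegree $(i,j)$, with $i,j\geq1$ and $i+j=d+1$, changes the errors in degree $d$ by $\dv_xK$ and $\dv_yK$. So it is enough to show that the map $K\mapsto(\dv_xK,\dv_yK)$ is onto. In the dual variables $\xi,\eta$ its transpose is
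$$(P,Q)\mapsto(\xi_kP+\eta_kQ)_{k=1,\ldots,n}.$$
This map is injective for $n\geq2$, and the claim follows.

Since $J$ has no terms linear in $x$, the fields $\lambda_v$ and $\rho_v$ have zero divergence. Let $\kk\subseteq S_n$ be the closed subalgebra that they generate. The lowest order term of $\rho_{e_i}-\lambda_{e_i}$ is $x_i^3\partial_{i+1}$. Hence $\kk_2\neq0$, and $\kk_0$ contains all the $x_i\partial_{i+1}$, so $\kk_0=\ssl_n$. By Theorem~\ref{cartan}, $\kk$ has the same graded algebra as $S_n$, and therefore equals $S_n$.

Thus the Sabinin algebra of $F$ is simple and $\g\supseteq S_n$. The space $\dv\g$ is a closed $S_n$-submodule of $\F$. By Lemma~\ref{submodules}, for the three choices of $J$ it equals $0$, $\C$ and $\F$ respectively. Accordingly, $\g$ is $S_n$, $CS_n$ or $W_n$.

\subsection{Symplectic loops and hyperk\"ahler structures}

A complex hyperk\"ahler structure on a $2n$-dimensional formal manifold $M$ can be described as follows; compare \cite{HKLR}. One is given a bundle $S$ of rank $n$ with a non-degenerate 2-form, and an isomorphism $TM\cong S\oplus S$. Let
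$$\omega(t)=\omega_0+t\omega_1+t^2\omega_2$$
be the pull-back of that form under $(s,s')\mapsto s+ts'$, and put $\omega(\infty)=\omega_2$. The condition is that all the $\omega(t)$ are closed. For the relation between such structures and webs see also \cite{Kry}.

\begin{proposition}\label{hk}
The formal loops whose translations preserve a symplectic form are exactly the coordinate loops of the 3-webs $\ker\omega(0)$, $\ker\omega(\infty)$, $\ker\omega(1)$ on formal complex hyperk\"ahler manifolds.
\end{proposition}

\begin{proof}
Let $\omega$ be an invariant symplectic form on a loop $X$. On $M=X\times X$ set $S_{(x,y)}=T_{x\circ y}X$, and identify $TM$ with $S\oplus S$ by means of $dR_y\oplus dL_x$. Then $\omega(0)$, $\omega(\infty)$ and $\omega(1)$ are the pull-backs of $\omega$ under the two projections and the product. They are closed, and hence so are all the $\omega(t)$.

Conversely, the three kernels are pairwise transversal foliations, and the three forms descend to symplectic forms on the spaces of leaves. We have $\omega(1)=\omega(\infty)$ on the leaves of the first foliation and $\omega(1)=\omega(0)$ on those of the second. So each of these leaves defines a symplectomorphism between two of the spaces of leaves. Once the three spaces are identified by means of the two leaves through the origin, these symplectomorphisms are the translations of the coordinate loop.
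\end{proof}

To obtain $H_n$, take for $M$ a complexified germ of the Calabi metric on $T^*\C\mathrm P^{n/2}$ \cite{Calabi}. Its holonomy algebra $\ssp_n$ acts irreducibly on $S$. The tangent bundles $T_1$, $T_2$ of the two factors of $M=X\times X$ are parallel for the Levi-Civita connection. So is the isomorphism $T_1\to T_2$ whose graph is $\ker\omega(1)$.

Let $\xi$ be a vector field on the first factor and $\eta$ one on the second. Since there is no torsion, $\nabla_\xi\eta=\nabla_\eta\xi\in T_1\cap T_2=0$. Hence, for any distribution $D$ on $X$, the bundle $D\oplus0$ is parallel along $T_2$ and $0\oplus D$ is parallel along $T_1$. If $D$ is invariant, the isomorphism $T_1\to T_2$ identifies these two bundles, so both are parallel. The metric is analytic, so the curvature and its derivatives at the origin generate the holonomy algebra. Therefore $D=0$ or $D=TX$, and the Sabinin algebra of $X$ is simple.

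It remains to see that it is not of finite type. The irreducible algebra $\g_0\subseteq\ssp_n$ preserves no metric and differs from $\gl_n$. By Theorem~\ref{main}, the only possibility of finite type is $\s(A)$ with $A$ non-unital. In that case $\ell_a$, $\ell_a^2$ and $r_a$ all lie in $\g_0$. The square of an element of $\ssp_n$ is self-adjoint, so $\ell_a^2=0$. Moreover, $\omega(ab,c)$ is symmetric in $b,c$ and in $a,c$, so $A$ is commutative. The multiplications of $A$ then anticommute and generate a nilpotent algebra, which is impossible for simple $A$. Hence $\g=H_n$, and Theorem~\ref{infinite} is proved. \qed

\section{Connected loops with a Lie multiplication group}\label{global}

\subsection{Real forms}

\begin{proposition}\label{real}
A simple real Sabinin algebra of finite type is a Lie algebra, a Malcev algebra, or $\s(A)$. Here $A$ is either a simple complex algebra which is not alternative or a real form of one.
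\end{proposition}

\begin{proof}
By Proposition~\ref{ideals}, $\s$ is an irreducible $\g_0$-module. If $\s\otimes\C$ is also irreducible, it is a simple Sabinin algebra and Theorem~\ref{main} applies to it. If it equals $\s(A)$ with $A$ not alternative, then by Lemma~\ref{unique} the complex conjugation comes from an antilinear involutive automorphism of $A$. The fixed points of this automorphism give the required real form.

Otherwise $\s\otimes\C=I\oplus\bar I$, where $I$ and $\bar I$ are submodules and therefore ideals. The projection $\s\to I$ is an isomorphism of real Sabinin algebras. The complex Sabinin algebra $I$ is of finite type and has no non-zero proper ideals. It is not abelian, so its dimension is at least two by Corollary~\ref{dimone}. Now apply Theorem~\ref{main} to $I$.
\end{proof}

\subsection{Global loops}

Let $Q$ be a topological loop on a connected manifold. Following \cite{NS}, by its multiplication group we mean the closure of the group generated by the translations. We assume that this closure is a Lie group; then $Q$, being a homogeneous space, is an analytic manifold.

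Choose points $q_1,\ldots,q_k$ whose common stabilizer is discrete. The orbit map of $(q_1,\ldots,q_k)$ is an immersion, and $L_x(q_i)=R_{q_i}(x)$ is analytic in $x$. Therefore $x\mapsto L_x$ is analytic, and $Q$ is an analytic loop. Its Sabinin algebra $\s$ is of finite type. By analytic continuation, the translations generate the connected Lie group $G$ with Lie algebra $\g=\g(\s)$.

\begin{theorem}\label{loops}
If the Sabinin algebra of $Q$ is simple, then $Q$ is one of the following:
\begin{enumerate}
\item a Lie group with a simple Lie algebra;
\item a Moufang loop locally isomorphic to the loop of elements of norm one in the division, the split or the complex octonions;
\item a simple real algebra without a unit in which no $\ell_a$ or $r_a$ has a non-zero real eigenvalue, with the product $x+y+xy$;
\item the quotient of $A\setminus\{0\}$ by the non-zero or by the positive scalars, where $A$ is a unital real division algebra of dimension $4$ or $8$ which is not alternative.
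\end{enumerate}
\end{theorem}

An example of (3) is $\R^3$ with the vector product.

\begin{proof}
The associative and the Moufang identities extend from a neighbourhood of $e$ to $Q$ by analyticity. The simple real Malcev algebras that are not Lie come from the three octonion algebras listed \cite{Kuz1}. By Proposition~\ref{real} we may therefore assume that $\s=\s(A)$ with $A$ not alternative.

Suppose that $A$ has no unit. By Lemma~\ref{nounit} the constant fields generate an abelian normal subgroup of $G$. Its orbits are open, so it is transitive, and $Q=A/\Lambda$ for a discrete subgroup $\Lambda$. The connected group $G$ acts on $A$ by conjugation and preserves $\Lambda$, so it fixes $\Lambda$ pointwise. This action is irreducible, and hence $\Lambda=0$. By analyticity the product equals $x+y+xy$ everywhere. So $1+\ell_a$ and $1+r_a$ are invertible for all $a$, which is the condition in (3).

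Suppose that $A$ has a unit. By Lemma~\ref{unit} we have $\g=\ssl(A)$, and $\h$ is the stabilizer of a line. The stabilizer of $e$ in $G$ normalizes $\h$, so there is an equivariant covering $\pi\colon Q\to\PP(A)$. The image of $L_x$ in $\mathrm{PGL}(A)$ and the class of $\ell_{\pi(x)}$ define two analytic maps $Q\to\PP(\mathrm{End}\,A)$. They agree near $e$, and therefore everywhere. Thus $\ell_a$ is invertible for all $a\neq0$.

A complex algebra with this property is one-dimensional, so $A$ is a real division algebra. Its dimension is at least three, and hence equals $4$ or $8$ by \cite{BM}. Finally, $Q$ is either $\PP(A)$ or its double cover, which is (4).
\end{proof}

\begin{corollary}\label{five}
A simple real Lie algebra is the Lie algebra of the multiplication group of a loop on a connected manifold if and only if it is one of
$$\ssl_4(\R),\qquad\ssl_8(\R),\qquad\so(8),\qquad\so(4,4),\qquad\so_8(\C).$$
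\end{corollary}

\begin{proof}
Assume that the multiplication group of $Q$ has a simple Lie algebra. Since $G$ is dense, $\g$ is a non-zero ideal of this algebra, and so coincides with it. Pass to the universal covers of $Q$ and $G$, so that $Q=G/H$ with $H$ connected.

Let $\h'\supseteq\h$ be a maximal subalgebra of $\g$. It is its own normalizer, so the corresponding connected subgroup $H'$ is closed. All the translations permute the fibres of $Q\to G/H'$. Hence $G/H'$ is a quotient loop, and its multiplication Lie algebra is again $\g$. By the maximality of $\h'$ it has no invariant foliations, and by Corollary~\ref{dimone} its dimension is at least two. So Theorem~\ref{loops} applies to it.

In cases (1) and (3) the algebra $\g$ is not simple. In case (2) it is the orthogonal algebra of the norm form, and in case (4) it is $\ssl_4(\R)$ or $\ssl_8(\R)$.

To see that case (4) occurs in both dimensions, take the standard basis of the quaternions or the octonions and change the single product $i\cdot i$ from $-1$ to $-1+tj$. For small $t\neq0$ we obtain a unital division algebra with a simple complexification. It is not alternative, since $i^2\cdot i\neq i\cdot i^2$.
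\end{proof}

\section{Further consequences}

\subsection{The Ado theorem}

A Sabinin algebra satisfies the Ado theorem if it embeds into $\UX(B)$ for a finite-dimensional algebra $B$. This is known for Malcev algebras \cite{PS} and for nilpotent Sabinin algebras \cite{MPS}. For central simple Lie triple systems the last assertion below is due to P\'erez-Izquierdo \cite{PI}.

\begin{theorem}
The simple complex Sabinin algebras that satisfy the Ado theorem are the simple Lie algebras, the Malcev algebra $\s(\Oct)$, and the $\UX(A)$ with $A$ a simple algebra without a unit. For any other simple $\s$, the augmentation ideal is the only non-zero proper ideal of $U(\s)$.
\end{theorem}

\begin{proof}
The listed algebras embed into a matrix algebra, into $\Oct$ and into $A$ respectively. For any other simple $\s$, Theorems~\ref{main} and \ref{infinite} together with Lemma~\ref{unit} show that $\g$ satisfies the assumptions of Lemma~\ref{submodules}. The annihilator of an ideal of $U(\s)$ is a closed $\g$-submodule of $\F$, so it is $0$, $\C$ or $\F$. This proves the statement about ideals. An embedding $\s\to\UX(B)$ would produce an ideal of finite codimension in $U(\s)$ that does not contain $\s$, and there is no such ideal.
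\end{proof}

\subsection{Composition factors}

The multiplication Lie algebra of a subalgebra or a quotient of $\s$ is a subquotient of $\g(\s)$. So the property of being of finite type passes to both. By Theorem~\ref{main} and Corollary~\ref{dimone}, every complex Sabinin algebra of finite type has a subnormal series in which each factor is a one-dimensional Lie algebra, a simple Lie algebra, or $\s(A)$ for a simple algebra $A$.

\end{document}
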